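\documentclass{article}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\pb}[1]{[\![#1]\!]}
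\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Cayley plane bundles and the Witten genus at the prime \(3\)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McTague proved that, after inverting \(6\), the kernel of the Witten genus on string bordism consists of Cayley plane bundles.
We use a Milnor-Moore argument to decide what happens at the prime \(3\).
There, three times any class in the kernel is a Cayley plane bundle, and the factor three cannot be removed.
It is needed even for non-torsion classes that vanish in \(\pi_*tmf\), and even after inverting the discriminant.
So string bordism modulo Cayley plane bundles does not give \(TMF\).
The same method shows that there is no Conner-Floyd isomorphism for \(MString\to TMF\).
\end{abstract}

\section*{Introduction}
Real \(K\)-homology can be recovered from spin bordism in two ways.
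Hopkins and Hovey \cite{HH} proved the Conner-Floyd isomorphism
\[MSpin_*(X)\otimes_{MSpin_*}KO_*\cong KO_*(X).\]
Stolz \cite{St92} and Kreck and Stolz \cite{KS} proved that the kernel of \(\pi_*MSpin\to\pi_*ko\) consists of \(\mathbb{HP}^2\)-bundles, and that one obtains \(KO_*(X)\) by dividing out such bundles and inverting a Bott manifold.
String bordism has long been expected to stand in the same relation to elliptic homology, see for instance \cite{HR}.
The orientation
\[\tau:MString\longrightarrow tmf\]
of Ando, Hopkins, and Rezk \cite{AHR} turns both statements into precise questions about \(TMF\), with the Cayley plane \(\OP^2=F_4/Spin(9)\) in place of \(\mathbb{HP}^2\).

By a \emph{Cayley plane bundle} we mean a smooth bundle \(Z\to B\) over a closed manifold with fiber \(\OP^2\) and structure group \(F_4\).
Let \(\Omega_*=\pi_*MString\), let \(\cC\subset\Omega_*\) be the ideal of classes represented by a string structure on such a \(Z\), and let \(\cW\subset\Omega_*\) be the kernel of the Witten genus with values in modular forms.
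One has \(\cC\subset\cW\) \cite{St96}.
Equality holds rationally by work of Jung and Dessai, see \cite{De}, and after inverting \(6\) by a theorem of McTague \cite{Mc}.
At the primes \(2\) and \(3\) the ideal \(\cW\) contains torsion classes detected by \(tmf\), so the question there is whether \(\cC\) contains the kernel of \(\tau_*\).
A description of \(TMF\) in the style of Kreck and Stolz would require this at least after inverting the discriminant.
As far as we know, the question has been open at both primes.

We show that the answer is no.

\begin{theoremalph}\label{thmA}
For every integer \(d\) there is a closed string manifold \(W\) with \(\tau_*[W]=0\) in \(\pi_*tmf\) and with the following property.
If \(D\in\Omega_*\) is any homogeneous class that becomes invertible in \(\pi_*TMF_{(3)}\), then \(D\cdot[W]\) does not lie in the ideal generated by
\(\cC\), the number \(3\), the torsion of \(\Omega_*\), and the classes in \(\cW\) of dimension at most \(d\).
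\end{theoremalph}

On the other hand, McTague's theorem does extend to the prime \(3\) at the cost of a single factor.

\begin{theoremalph}\label{thmB}
We have \(3\cW_{(3)}\subset\cC_{(3)}\).
\end{theoremalph}

Together with \cite{Mc}, these results say that \((\cW/\cC)[\frac12]\) has exponent exactly \(3\) and is not finitely generated over \(\Omega_*[\frac12]\).
The description of Hopkins and Hovey does not carry over either.

\begin{theoremalph}\label{thmC}
Let \(Y=S^0\cup e^4\cup e^8\) be the \(8\)-skeleton of the \(3\)-local Brown-Peterson spectrum.
Then the map
\[MString_*(Y)\otimes_{\Omega_*}TMF_*\longrightarrow TMF_*(Y)\]
induced by \(\tau\) is not injective.
In particular, \(MString_*(-)\otimes_{\Omega_*}TMF_*\) is not a homology theory.
\end{theoremalph}

The closest precedent for Theorem \ref{thmC} is Ochanine's result that \(SU\)-bordism does not determine \(KO\) in this way \cite{Oc}.

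Two things are left open.
We prove nothing at the prime \(2\), and we do not determine the least dimension of a manifold as in Theorem \ref{thmA}.

Here is how the proofs go.
The method is taken from Tokic's \(K(2)\)-local splitting of \(MString\) at the prime \(2\) \cite{To}, which builds on Hovey and Ravenel \cite{HR} and on Laures and Schuster \cite{LS}.
Its principle is that the homology of \(MString\) becomes a cofree comodule after a finite extension, by a Milnor-Moore argument, so that questions about spectra become questions about cubical structures and the automorphisms of a supersingular curve.
We apply this principle at \(3\), without localizing at \(K(2)\).
The finite extension is the complex \(Y\), which has rank three.

In complex bordism, Cayley plane bundles impose the three-term identity of Weierstrass on the universal cubical structure.
We show that this identity cuts out the kernel of the Witten genus \(3\)-locally.
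After tensoring with \(Y\), cofreeness turns this into a statement about homotopy groups.
Taking a trace over \(Y\) then gives Theorem \ref{thmB}.

Taking a determinant instead of a trace gives string manifolds with prescribed Pontryagin numbers mod \(3\).
To see that some of them are not Cayley plane bundles, we use the automorphism \(\gamma\) of order three of the supersingular curve.
On the fixed locus of \(\gamma\), three copies of the vertical tangent bundle have the same Pontryagin classes as a bundle pulled back from the base.
This gives a genus in infinitely many variables that vanishes on \(\cC\), and hence Theorem \ref{thmA}.
Theorem \ref{thmC} comes from a first order deformation of \(\tau\) in a direction moved by \(\gamma\).

\subsection*{Notation and Conventions}
We write \(M=MString_{(3)}\), and \(MU\) and \(BP\) are localized at \(3\).
Comodules are graded \(BP_*BP\)-comodules, and their tensor products are taken over \(BP_*\).
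We write \(\Ext^s(\cF)\) for \(\Ext^{s,*}_{BP_*BP}(BP_*,\cF)\) and \(\Prim(\cF)=\Ext^0(\cF)\) for the primitives.

We put \(Q_*=\pi_*tmf\otimes\qq=\qq[g_2,g_3]\), with \(|g_2|=8\) and \(|g_3|=12\).
Rationally, \(\tau\) is the Witten genus.
Its characteristic series is \(t/\sigma(t)\) for the Weierstrass function
\[\sigma(t)=t-\frac{g_2}{240}t^5-\frac{g_3}{840}t^7-\ldots,\]
and it is surjective onto \(Q_*\).
We also use that \(tmf\) has torsion free complex bordism \cite{Ma}, and that \(TMF=tmf[\Delta^{-24}]\) \cite{DFHH}.

\subsection*{Outline}
In \S\ref{sec:cayley} we compute the genus of a Cayley plane bundle, construct the Cayley transfer, and record the cofreeness statement.
In \S\ref{sec:structure} we determine the image of the transfer in complex bordism.
In \S\ref{sec:mm} we prove Theorem \ref{thmB} and construct the manifolds needed for Theorem \ref{thmA}.
The genus that detects them is built in \S\ref{sec:genus}.
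Theorems \ref{thmA} and \ref{thmC} are proved in \S\ref{sec:last}.
Appendix \ref{sec:app} contains a power series calculation used in \S\ref{sec:structure}.

\section{Cayley plane bundles and \(BP_*BP\)-comodules}\label{sec:cayley}
This section collects the geometric and the homological input.
For the facts about \(F_4\) see \cite{Ad}.

\subsection{The fixed point formula}
Consider the homomorphism
\[T=U(1)^4\subset SU(2)^4\longrightarrow Spin(8)\subset Spin(9)\subset F_4,\]
whose image is a maximal torus, and let \(a,b,c,d\) be the standard characters of \(T\).
The three \(8\)-dimensional representations of \(Spin(8)\) restrict to the realifications of complex representations with weights
\[\rho_1:\ a\pm b,\ c\pm d,\qquad \rho_2:\ a\pm c,\ d\pm b,\qquad \rho_3:\ a\pm d,\ b\pm c.\]
The torus has three fixed points on \(\OP^2\).
Their tangent representations are \(\rho_2\oplus\rho_3\), \(\rho_3\oplus\rho_1\), and \(\rho_1\oplus\rho_2\).
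Let \(\pi:\mathcal Z=ET\times_T\OP^2\to BT\) be the associated bundle.
For any Cayley plane bundle we denote the vertical tangent bundle by \(T_v\).

Let \(\sigma(t)=t+\ldots\) be any odd power series over a \(\qq\)-algebra.
Write \(K_\sigma\) for the multiplicative characteristic class of \(t/\sigma(t)\), and \(S_i\) for the product of the values of \(\sigma\) on the four weights of \(\rho_i\).
The following is well known, compare \cite{Mc}.

\begin{lemma}\label{lem:fixed}
For the bundle \(\mathcal Z\to BT\) we have
\[\pi_!K_\sigma(T_v)=\pm\frac{S_1+S_2+S_3}{S_1S_2S_3}.\]
If \(\sigma\) is the Weierstrass function, then \(\pi_!K_\sigma(T_v)=0\) for every Cayley plane bundle.
\end{lemma}
\begin{proof}
The localization formula gives \((\epsilon_1S_1+\epsilon_2S_2+\epsilon_3S_3)/S_1S_2S_3\), with signs \(\epsilon_i\) that do not depend on \(\sigma\).
For \(\sigma(t)=t\) the left side vanishes for degree reasons, and the \(S_i\) are
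\[(a^2-b^2)(c^2-d^2),\qquad(a^2-c^2)(d^2-b^2),\qquad(a^2-d^2)(b^2-c^2).\]
Up to scalars, the only linear relation among these is that their sum is zero.
So the signs agree.

The Weierstrass function satisfies \(\sigma(s+t)\sigma(s-t)=\sigma(s)^2\sigma(t)^2(\wp(t)-\wp(s))\).
Hence, up to a common factor, the \(S_i\) are the three polynomials above with \(\wp(a),\ldots,\wp(d)\) in place of \(a^2,\ldots,d^2\).
Their sum is again zero.
The last claim follows because \(H^*(BF_4;\qq)\to H^*(BT;\qq)\) is injective.
\end{proof}

\subsection{The Cayley transfer}
\begin{construction}\label{cons:transfer}
Let \(\xi=\rho_2\oplus\rho_3\), viewed as a bundle over \(BT\).
The virtual bundle \(\pi^*\xi-T_v\) has rank zero and is trivial along the section of \(\pi\) given by the first fixed point.
Since \(\OP^2\) is \(7\)-connected, it admits a string structure, and we fix one.
The Pontryagin-Thom collapse followed by the string Thom class is a map
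\[BT^\xi\longrightarrow\mathcal Z^{\pi^*\xi-T_v}\longrightarrow M.\]
We denote its \(M\)-linear extension by
\[\chi:M\otimes BT^\xi\longrightarrow M.\]
A class in \(\pi_*(MString\otimes BT^\xi)\) is represented by a closed manifold \(B\to BT\) with a string structure on \(TB\oplus\xi\).
The map \(\chi\) sends it to the total space of the pullback of \(\mathcal Z\).
So the image of \(\pi_*\chi\) lies in \(\cC_{(3)}\).
\end{construction}

\subsection{Cofreeness}
Hovey and Ravenel proved the following by a Milnor-Moore argument over the algebra of reduced powers.
It is the \(3\)-primary counterpart of the splitting from which \cite{To} starts.

\begin{theorem}[{\cite[\S2]{HR}}]\label{thm:HR}
The spectrum \(M\otimes Y\) is a direct sum of suspensions of \(BP\).
\end{theorem}

Put \(A=BP_*M\) and \(\cY=BP_*Y\).
The comodule \(\cY\) is free of rank three over \(BP_*\), with dual \(\cY^\vee=BP_*DY\).
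By an \emph{\(A\)-comodule} we mean an \(A\)-module in the category of comodules.

\begin{proposition}\label{prop:cofree}
Let \(\cF\) be an \(A\)-comodule and let \(N\) be an \(M\)-module spectrum.
\begin{enumerate}
\item We have \(\Ext^s(\cF\otimes\cY)=0\) for \(s>0\). So \(\cF\mapsto\Prim(\cF\otimes\cY)\) is an exact functor on \(A\)-comodules.
\item The Hurewicz map \(\pi_*(N\otimes Y)\to\Prim(BP_*N\otimes\cY)\) is an isomorphism.
\item We have \(3\Ext^s(\cF)=0\) for \(s>0\).
\end{enumerate}
\end{proposition}
\begin{proof}
The unit and the action of \(A\) exhibit \(\cF\otimes\cY\) as a comodule retract of \(\cF\otimes A\otimes\cY\).
By Theorem \ref{thm:HR} the latter is a sum of shifts of \(\cF\otimes BP_*BP\), which is an extended comodule.
This proves (1).

In the same way \(N\otimes Y\) is a retract of \(N\otimes M\otimes Y\), which has the form \(BP\otimes N'\).
For such a spectrum the Hurewicz map is an isomorphism onto the primitives, and this property passes to retracts.
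This proves (2).

Since \(Y\) has three even cells, coevaluation followed by evaluation
\begin{equation}\label{eq:trace}
S^0\longrightarrow Y\otimes DY\longrightarrow S^0
\end{equation}
has degree \(3\).
So multiplication by \(3\) on \(\cF\) factors through \(\cF\otimes\cY^\vee\otimes\cY\), and (3) follows from (1).
\end{proof}

\section{The structure of \(MU_*MString\)}\label{sec:structure}
In this section we identify the image of \(\chi\) in complex bordism.
Put \(A'=MU_*M\), and let \(F\) be the formal group law of \(MU\).

Let \(\zeta\) be a virtual complex bundle over \((\CP^\infty)^r\) that admits a string structure.
This structure is unique, so \(\zeta\) has two Thom classes in \(MU\otimes M\), one from each factor.
Let \(u(\zeta)\in A'\pb{x_1,\ldots,x_r}\) be the string Thom class divided by the complex one.
It has constant term \(1\), is natural in \(\zeta\), and takes sums to products.
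The bundle
\[\theta(L_1,L_2)=L_1L_2+L_1L_2^{-1}-2L_1-2L_2\]
has even first Chern class and vanishing first Pontryagin class, so it is string.
We define
\[\Psi(x,y)=(x+_Fy)(x-_Fy)\,u(\theta)\in A'\pb{x,y}.\]

\begin{lemma}\label{lem:generators}
The homology \(H_*(M;\zz_{(3)})\) is even and torsion free, and so is \(A'\).
As an \(MU_*\)-algebra, \(A'\) is generated by the coefficients of \(u(\theta)\).
\end{lemma}
\begin{proof}
We use two results of Ando, Hopkins, and Strickland \cite[\S\S2, 4]{AHS}.
The integral homology of \(BU\langle6\rangle\) is even and torsion free.
The \(MU_*\)-algebra \(MU_*MU\langle6\rangle\) is generated by the coefficients of the universal cubical structure, that is, of the ratio of the two Thom classes of \(\kappa=\prod_{i=1}^3(1-L_i)\).

Complexification followed by realification is multiplication by \(2\) on \(BString\).
So realification \(BU\langle 6\rangle\to BString\) has a section \(3\)-locally.
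This proves the first claim, and it shows that \(MU_*MU\langle6\rangle\to A'\) is surjective.
Hence the coefficients of \(u(\kappa)\) generate \(A'\).
Now
\[\theta(L_1L_2,L_3)+\theta(L_1L_3,L_2)-\theta(L_1,L_2L_3^{-1})-2\theta(L_2,L_3)=2-2\kappa.\]
So the coefficients of \(u(\kappa)^2\) lie in the subalgebra generated by those of \(u(\theta)\).
As \(2\) is invertible, the same holds for \(u(\kappa)\).
\end{proof}

Rationally, \(MString\to MSO\) has a multiplicative retraction.
So string Thom classes are given by an odd series \(\sigma(t)=t+O(t^5)\) over \(\Omega_*\otimes\qq\), which the Witten genus sends to the Weierstrass function.
When \(x\) is an \(MU\)-Euler class we abbreviate \(\sigma(\log_Fx)\) to \(\sigma(x)\).
Then \(u(\sum n_iL_i)=\prod(\sigma(x_i)/x_i)^{n_i}\), and therefore
\begin{equation}\label{eq:Psi}
\Psi(x,y)=x^2y^2\,\frac{\sigma(x+_Fy)\,\sigma(x-_Fy)}{\sigma(x)^2\,\sigma(y)^2}.
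\end{equation}
Since \(A'\) is torsion free, identities in \(A'\) may be checked with this formula.
For example, \(\Psi(y,x)=-\Psi(x,y)\) and \(\Psi(0,y)=-y^2\).

Let \(\cJ'\subset A'\) be the image of \(MU_*\chi\), and let \(\cI'\) be the kernel of \(A'\to MU_*\otimes Q_*\).
Both are ideals.

\begin{proposition}\label{prop:threeterm}
We have \(\cJ'\subset\cI'\), and \(\cJ'\) contains the coefficients of
\[\Theta(b,c,d)=b^2\Psi(c,d)+c^2\Psi(d,b)+d^2\Psi(b,c).\]
\end{proposition}
\begin{proof}
We use the letters \(a,b,c,d\) also for the \(MU\)-Euler classes of the characters.
Let \(U\) and \(e(\xi)\) be the complex Thom class and Euler class of \(\xi\).
The restriction of \(\chi\) to \(BT^\xi\) defines a class in \((MU\otimes M)^0(BT^\xi)\).
Write it as \(\chi_0U\) with \(\chi_0\in A'\pb{a,b,c,d}\).
The coefficients of \(\chi_0\) are the images of a basis of \(MU_*BT^\xi\), so they generate \(\cJ'\).

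Rationally, the Thom class of \(\xi\) determined by \(\sigma\) is \(U\cdot S_2S_3/e(\xi)\).
Construction \ref{cons:transfer} and Lemma \ref{lem:fixed} give
\[\chi_0=\frac{S_2S_3}{e(\xi)}\,\pi_!K_\sigma(T_v)=\pm\frac{S_1+S_2+S_3}{S_1\,e(\xi)}.\]
The Witten genus sends this to zero by Lemma \ref{lem:fixed}, so \(\cJ'\subset\cI'\).
By \eqref{eq:Psi}, the \(S_i\) agree up to a common factor with \(\Psi(a,b)\Psi(c,d)\), \(\Psi(a,c)\Psi(d,b)\), and \(\Psi(a,d)\Psi(b,c)\).
Hence
\[\pm\chi_0\,e(\xi)\Psi(a,b)\Psi(c,d)=\Psi(a,b)\Psi(c,d)+\Psi(a,c)\Psi(d,b)+\Psi(a,d)\Psi(b,c)\]
in \(A'\pb{a,b,c,d}\).
At \(a=0\) the right side is \(-\Theta(b,c,d)\).
\end{proof}

From now on, \(\cI\) denotes the kernel of \(A\to BP_*\otimes Q_*\).

\begin{theorem}\label{thm:ideal}
We have \(\cJ'=\cI'\).
Consequently, \(BP_*\chi\) is a surjection of \(A\)-comodules
\[BP_*(M\otimes BT^\xi)\longrightarrow\cI.\]
\end{theorem}
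\begin{proof}
Let \(R\) be a polynomial \(\zz_{(3)}\)-algebra with one generator in each degree \(2j>0\), and two further generators in degrees \(8\) and \(12\).
By Proposition \ref{prop:threeterm} and Proposition \ref{prop:linear} there are surjections
\[R\longrightarrow A'/\cJ'\longrightarrow A'/\cI'.\]
The Witten genus is rationally surjective, so \((A'/\cI')\otimes\qq=MU_*\otimes Q_*\).
In each degree this has the same finite dimension as \(R\otimes\qq\).
Since \(R\) is torsion free, the composite is injective.
So \(\cJ'=\cI'\).
The statement for \(BP\) follows because \(BP\) is a retract of \(MU\).
\end{proof}

\section{The Milnor-Moore argument}\label{sec:mm}
We now use Proposition \ref{prop:cofree} to pass from comodules to homotopy groups, first with a trace and then with a determinant.

\begin{proof}[Proof of Theorem \ref{thmB}]
Let \(w\in\cW_{(3)}\subset\pi_*M\), and let \(w'\in\pi_*(M\otimes Y\otimes DY)\) be its product with the coevaluation.
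The Hurewicz image of \(w'\) lies in \(\Prim(\cI\otimes\cY\otimes\cY^\vee)\).
By Theorem \ref{thm:ideal} and Proposition \ref{prop:cofree}(1), it lifts to a primitive element of
\[BP_*(M\otimes BT^\xi)\otimes\cY\otimes\cY^\vee.\]
By Proposition \ref{prop:cofree}(2) this lift is the Hurewicz image of a class
\[w''\in\pi_*(M\otimes BT^\xi\otimes Y\otimes DY).\]
The classes \(\chi_*w''\) and \(w'\) have the same Hurewicz image, so they are equal by the same proposition.
Now apply the evaluation \(Y\otimes DY\to S^0\).
By \eqref{eq:trace} we find that \(3w\) is in the image of \(\pi_*\chi\), which lies in \(\cC_{(3)}\).
\end{proof}

The next proof uses two familiar devices.
Lifting a power of an invariant by means of a determinant is standard in invariant theory.
Raising a class to a power until it survives a spectral sequence is used for bordism spectra in \cite{Ho}.

\begin{proposition}\label{prop:manifolds}
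Let \(V\) be a closed oriented manifold of dimension divisible by \(4\).
Then there are an integer \(r\) and a closed string manifold whose Pontryagin numbers agree mod \(3\) with those of \(V^{3^r}\).
\end{proposition}
\begin{proof}
Let \(I_\infty=(3,v_1,v_2,\ldots)\), and let \(\bar A\) be the image of the map of comodule algebras
\[A\longrightarrow BP_*MSO/I_\infty=H_*(MSO;\ff_3).\]
By Lemma \ref{lem:generators} this is also the image of \(H_*(M;\ff_3)\).

We claim that \(\bar A\) contains all cubes.
By the Thom isomorphism it suffices to prove this for the image of \(H_*(BString;\ff_3)\) in \(H_*(BSO;\ff_3)=\ff_3[b_1,b_2,\ldots]\).
Here the series \(b(x)=1+\sum b_ix^{2i}\) describes the map on homology induced by the line bundle \(L\) over \(\CP^\infty\).
The bundle \(4L-L^2\) is string, and its series is
\[b(x)^4/b(2x)=b(x)^3=1+\sum b_i^3x^{6i}.\]
This proves the claim.
So the Hurewicz image of \(V^3\) is a primitive element \(v\in\bar A\).

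By Proposition \ref{prop:cofree}(1), the scalar endomorphism \(v\) of \(\bar A\otimes\cY\), viewed as a primitive element of \(\bar A\otimes\cY\otimes\cY^\vee\), lifts to a primitive element of \(A\otimes\cY\otimes\cY^\vee\).
In a basis of \(\cY\) the lift is a \(3\times3\) matrix over \(A\), and primitivity says that the coaction sends this matrix to a conjugate of itself.
So its determinant \(w\in A\) is primitive.
It maps to \(v^3\) in \(\bar A\).

It remains to see that some power \(w^{3^j}\) survives the Adams-Novikov spectral sequence of \(M\).
The groups of positive filtration are killed by \(3\), by Proposition \ref{prop:cofree}(3).
By the Leibniz rule, \(w^{3^j}\) therefore survives to the page \(E_{j+2}\).
Having a horizontal vanishing line on some page is a thick condition on spectra \cite{HPS}.
It holds for \(M\otimes Y\) by Theorem \ref{thm:HR}.
Since \(Y\) has nonzero rational homology, the thick subcategory it generates contains the \(3\)-local sphere \cite{HS}.
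So \(M\) has a horizontal vanishing line as well, and \(w^{3^j}\) is a permanent cycle for large \(j\).

We obtain a class in \(\pi_*M\) with the same image in \(H_*(MSO;\ff_3)\) as \(V^{3^{j+2}}\).
Multiplying by a suitable integer congruent to \(1\) mod \(3\) gives a class in \(\Omega_*\).
\end{proof}

\section{A genus at the supersingular curve}\label{sec:genus}
In this section we construct a genus that vanishes on \(\cC\) but still sees the manifolds of Proposition \ref{prop:manifolds}.

Let \(k=\overline{\ff}_3\), and consider the supersingular curve and its automorphism
\[C_0:\mathsf y^2=\mathsf x^3-\mathsf x,\qquad\gamma(\mathsf x,\mathsf y)=(\mathsf x+1,\mathsf y).\]
The automorphism has order three, so \(1+\gamma+\gamma^2=0\) in the domain \(\mathrm{End}(C_0)\).
Let \(E\) be the Morava \(E\)-theory of the universal deformation of \(C_0\), with maximal ideal \(\mm\subset E_0\).
By the Goerss-Hopkins-Miller theorem, \(E\) is a \(TMF\)-algebra on which \(\gamma\) acts by \(TMF\)-algebra maps \cite{DFHH}.
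So the orientation \(M\to TMF_{(3)}\to E\), which we again call \(\tau\), is \(\gamma\)-invariant.
Since \(\gamma\) preserves the differential \(d\mathsf x/\mathsf y\), it acts trivially on \(K_*=E_*/\mm\).
The ring \(K_*\) is a Laurent polynomial ring over \(k\), and in particular a domain.

Choose a Weierstrass equation \(\mathsf y^2=\mathsf x^3+\ldots\) for the universal deformation that lifts the given one.
The function \(z=1/\mathsf x\in E^0\CP^\infty\) is even and has a double zero at the origin.
After replacing \(\gamma\) by its inverse if necessary,
\begin{equation}\label{eq:gammaz}
\gamma z\equiv z/(1+z)\pmod\mm.
\end{equation}
We define Pontryagin classes \(p_j\in E^0BSO\) as the elementary symmetric functions in the values of \(z\) on the Chern roots.
They satisfy the Whitney sum formula.
For a partition \(I\), let \(s_I\) be the corresponding monomial symmetric function, an integral polynomial in the \(p_j\).

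\subsection{Norms}
For a space \(X\) and \(c\in E^0X\) put
\[N(c)=c\cdot\gamma c\cdot\gamma^2c,\qquad\tr(c)=c+\gamma c+\gamma^2c.\]
Let \(\mathfrak a(X)\subset E^0X\) be the ideal generated by \(\mm\) and all elements \(\gamma c-c\).
For a closed string manifold \(W\), the orientation \(\tau\) gives a \(\gamma\)-equivariant integration map \(\int_W:E^0W\to E_{\dim W}\).
We define
\[\nu_W:E^0W\longrightarrow K_{\dim W},\qquad\nu_W(c)=\int_WN(c)\mod\mm.\]

\begin{lemma}\label{lem:nu}
The map \(\nu_W\) is additive and vanishes on \(\mathfrak a(W)\).
\end{lemma}
\begin{proof}
Since \(\gamma\) acts trivially on \(K_*\), the integral of a trace is zero mod \(\mm\).
Additivity follows from
\[N(c+c')=N(c)+N(c')+\tr(c\cdot\gamma c\cdot\gamma^2c'+c\cdot\gamma c'\cdot\gamma^2c').\]
The same formula shows that \(N(\gamma c-c)\) is a trace, because \(N(\gamma c)+N(-c)=0\).
The product of a trace with the invariant class \(N(c')\) is again a trace.
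So \(\nu_W((\gamma c-c)c')=0\).
Finally, for \(\lambda\in\mm\) we have \(N(\lambda c)=N(\lambda)N(c)\) with \(N(\lambda)\in\mm\).
\end{proof}

\subsection{The fixed locus in \(BSpin(9)\)}
Let \(\Sigma\) be the \(16\)-dimensional spin representation of \(Spin(9)\), and let \(J\) be the \(26\)-dimensional representation of \(F_4\).
The restriction of \(J\) to \(Spin(9)\) is \(\mathbb R\oplus\mathbb R^9\oplus\Sigma\).

\begin{lemma}\label{lem:locus}
There is a power \(q\geq3\) of \(3\) such that, for all \(j\),
\[p_j(\Sigma)^q\equiv p_{3j}(J\oplus J)^{q/3}\pmod{\mathfrak a(BSpin(9))}.\]
\end{lemma}
\begin{proof}
Only finitely many of these classes are nonzero, and \(3\in\mathfrak a(BSpin(9))\).
So it suffices to show that \(p_j(\Sigma)^3-p_{3j}(J\oplus J)\) lies in every prime ideal \(\mathfrak p\) containing \(\mathfrak a(BSpin(9))\).

The map \(BSpin(9)\to BSO(9)\) is a \(3\)-local equivalence.
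Hence \(E^0BSpin(9)/\mm\) is the ring of symmetric power series in \(z(P_1),\ldots,z(P_4)\), where \((P_1,\ldots,P_4)\) is the universal point of the formal group \(\widehat C_0^{\,4}\).
The coordinate ring of \(\widehat C_0^{\,4}\) is a finite extension of it.
We lift \(\mathfrak p\) to this extension and pass to the quotient, which is a domain.

In this domain the symmetric functions of the \(z(P_i)\) equal those of the \(z(\gamma P_i)\).
So the multiset of the \(z(P_i)\) is invariant under the map \eqref{eq:gammaz}.
That map has order three, and its only fixed point is \(0\).
Moreover, \(z(P)=z(P')\) holds only if \(P'=\pm P\).
After a signed permutation we therefore have
\[(P_1,P_2,P_3,P_4)=(P,\gamma P,\gamma^2P,0)\]
for some point \(P\), possibly zero.
In particular \(P_1+P_2+P_3=0\).

The eight Chern roots of \(\Sigma\) are, up to sign, the points \(\frac12(P_1\pm P_2\pm P_3\pm P_4)\).
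These are \(0\), \(P_1\), \(-P_2\), and \(-P_3\), each occurring twice.
Put \(\Pi=\prod_{i=1}^3(1+z(P_i)t)\).
The total Pontryagin class of \(\mathbb R^9\) is \(\Pi\), that of \(\Sigma\) is \(\Pi^2\), and that of \(J\) is \(\Pi^3\).
It follows that
\[\sum_jp_j(\Sigma)^3t^{3j}=\Pi^6=\sum_jp_j(J\oplus J)t^j.\qedhere\]
\end{proof}

We fix such a \(q\) for the rest of the paper.

\begin{proposition}\label{prop:vanish}
Let \(\pi:Z\to B\) be a Cayley plane bundle with a string structure on \(Z\).
Let \(c\in E^0Z\) be an integral polynomial in the classes \(p_j(TZ)\).
Then \(\nu_Z(c^q)=0\).
\end{proposition}
\begin{proof}
We first show that \(\int_Z\pi^*y=0\) for all \(y\in E^0B\).
As \(E_*\) is torsion free, we may compute rationally.
With \(\sigma\) the Weierstrass function and \(TZ\cong\pi^*TB\oplus T_v\), we get
\[\int_Z\pi^*y=\big\langle\mathrm{ch}(y)\,K_\sigma(TB)\,\pi_!K_\sigma(T_v),[B]\big\rangle,\]
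and this vanishes by Lemma \ref{lem:fixed}.

Write \(Z=\mathcal P/Spin(9)\) for a principal \(F_4\)-bundle \(\mathcal P\to B\).
Under the resulting map \(Z\to BSpin(9)\), the bundle \(\Sigma\) pulls back to \(T_v\), and \(J\) pulls back to a bundle that comes from \(B\).
The class \(c\) is an integral polynomial in the \(\pi^*p_j(TB)\) and the \(p_j(T_v)\).
Mod \(3\), the class \(c^q\) is the same polynomial in their \(q\)-th powers.
So Lemma \ref{lem:locus} gives a class \(y\in E^0B\) with \(c^q\equiv\pi^*y\) mod \(\mathfrak a(Z)\).
By Lemma \ref{lem:nu},
\[\nu_Z(c^q)=\nu_Z(\pi^*y)=\int_Z\pi^*N(y)=0.\qedhere\]
\end{proof}

\subsection{The genus}
\begin{construction}\label{cons:genus}
Let \(t_1,t_2,\ldots\) be variables, with \(t_i\) of weight \(i\).
For a partition \(I=(i_1,\ldots,i_r)\) of \(|I|\), put \(t^I=t_{i_1}\cdots t_{i_r}\).
For a closed string manifold \(W\) we define
\[\phi(W)=\sum_I\nu_W\big(s_I(TW)^q\big)\,t^I.\]
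For a closed oriented manifold \(V\) we define, using the ordinary Pontryagin classes mod \(3\),
\[\phi_0(V)=\sum_{12q|I|=\dim V}\big\langle s_I(TV)^{3q},[V]\big\rangle\,t^I\in\ff_3[t_1,t_2,\ldots].\]
\end{construction}

\begin{proposition}\label{prop:genus}
Both \(\phi_0\) and \(\phi:\Omega_*\to K_*[t_1,t_2,\ldots]\) are ring homomorphisms.
Moreover:
\begin{enumerate}
\item The kernel of \(\phi\) contains \(\cC\), the number \(3\), and all torsion.
\item The constant term of \(\phi(W)\) is the image of \(\tau_*[W]\) in \(K_*\).
\item All terms of \(\phi(W)\) have weight at most \(\dim W/12q\). The part of exactly this weight is a unit of \(K_*\) times \(\phi_0(W)\).
\end{enumerate}
\end{proposition}
\begin{proof}
The coefficients of \(\phi\) are reductions of characteristic numbers with values in the torsion free ring \(E_*\).
So they are additive bordism invariants that vanish on torsion.
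We have
\[s_I(T(W\times W'))=\sum_{I'\cup I''=I}s_{I'}(TW)\times s_{I''}(TW').\]
Taking \(q\)-th powers is additive mod \(3\), and \(\nu_{W\times W'}(c\times c')=\nu_W(c)\nu_{W'}(c')\).
So \(\phi\) is multiplicative by Lemma \ref{lem:nu}.
The same formula shows that \(\phi_0\) is multiplicative.
Claim (1) now follows from Proposition \ref{prop:vanish}, and (2) holds by definition.

In the skeletal filtration, the leading term of \(z\) is \(\lambda x^2\), where \(x\) generates \(H^2(\CP^\infty;\zz)\) and \(\lambda\in E_4\) is a unit.
We have \(\gamma\lambda\equiv\lambda\) mod \(\mm\).
So \(N(s_I(TW)^q)\) has filtration at least \(12q|I|\), and mod \(\mm\) its leading term is \(\lambda^{3q|I|}\) times the ordinary class \(s_I(TW)^{3q}\).
A class of filtration greater than \(\dim W\) is zero.
The integral of a class of filtration \(\dim W\) is the value of its leading term on \([W]\).
This proves (3), and shows that the sum defining \(\phi(W)\) is finite.
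\end{proof}

\section{Last steps}\label{sec:last}
It remains to combine \S\ref{sec:mm} with \S\ref{sec:genus}, and then to treat the Conner-Floyd map.

\subsection{Manifolds that are not Cayley plane bundles}
\begin{proof}[Proof of Theorem \ref{thmA}]
Choose \(m\geq0\) with \(12q(m+1)>d\).
Let \(\phi'\) and \(\phi_0'\) be obtained from \(\phi\) and \(\phi_0\) by setting \(t_1=\ldots=t_m=0\).
The kernel of \(\phi'\) is a prime ideal.
By Proposition \ref{prop:genus} it contains \(\cC\), the number \(3\), the torsion, and all classes in \(\cW\) of dimension at most \(d\).
It does not contain any class \(D\) as in the theorem, because \(\phi'(D)\) has nonzero constant term.
So it suffices to find \(W\) with \(\tau_*[W]=0\) and \(\phi'(W)\neq0\).
By Proposition \ref{prop:genus}(3), the second condition follows from \(\phi_0'(W)\neq0\).

We have \(s_{(j)}(T\CP^{6qj})=(6qj+1)x^{2j}\).
Hence \(\phi_0(\CP^{6qj})\) is \(t_j\) plus a polynomial in \(t_1,\ldots,t_{j-1}\).
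By Proposition \ref{prop:manifolds} there are string manifolds \(W_j\) such that \(\phi_0(W_j)\) is a power of \(\phi_0(\CP^{6qj})\).
It follows that
\[\phi_0'(W_{m+1}),\qquad\phi_0'(W_{m+2}),\qquad\phi_0'(W_{m+3})\]
are algebraically independent over \(\ff_3\).

The Witten genera of these three manifolds lie in \(\qq[g_2,g_3]\), so they satisfy a nontrivial polynomial relation \(f\).
We may take \(f\) to be homogeneous for the grading by dimension, with coprime integer coefficients.
Then the class \(w=f(W_{m+1},W_{m+2},W_{m+3})\) lies in \(\cW\) and has \(\phi_0'(w)\neq0\).

The class \(\tau_*w\in\pi_*tmf\) is torsion.
As the complex bordism of \(tmf\) is torsion free, \(\tau_*w\) has trivial Hurewicz image there.
So it is nilpotent by the nilpotence theorem \cite{DHS}.
We take for \(W\) a manifold representing a sufficiently high power of \(w\).
\end{proof}

\subsection{The Conner-Floyd map}
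We first observe that the ideal \(\cI\subset A\) is generated by classes that come from \(\pi_*(M\otimes Y)\).
Fix a basis of \(\cY\), so that an element of \(\cI\otimes\cY\) has three components in \(\cI\).

\begin{lemma}\label{lem:generated}
The ideal \(\cI\) is generated by the components of the elements of \(\Prim(\cI\otimes\cY)\).
\end{lemma}
\begin{proof}
A primitive element of \(\cI\otimes\cY\) is the same as a map of \(A\)-comodules \(A\otimes\cY^\vee\to\cI\) of some degree, and its components generate the image.
So the ideal \(\cI_0\) generated by all components is an \(A\)-subcomodule, and \(\Prim(\cI_0\otimes\cY)=\Prim(\cI\otimes\cY)\).
By Proposition \ref{prop:cofree}(1), the comodule \((\cI/\cI_0)\otimes\cY\) has no nonzero primitives.
It is bounded below, and elements of lowest degree are primitive.
So it vanishes, and \(\cI_0=\cI\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
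Let \(s=\gamma s_{(7)}-s_{(7)}\in E^0BSO\).
This class is additive on sums of bundles.
By \eqref{eq:gammaz}, its value on a complex line bundle is \(-z^8+O(z^9)\) mod \(\mm\).
For any spectrum \(X\), the classes \(\tau\) and \(\tau s\) in \(E^0M\) induce maps
\[\bar\tau,\ \delta:M_*X\longrightarrow E_*X/\mm.\]
As \(s\) is additive, for \(w\in\Omega_*\) and \(y\in M_*X\) we have
\[\delta(wy)=\bar\tau(w)\delta(y)+\delta(w)\bar\tau(y).\]
Now \(\tau s=(\gamma-1)(\tau s_{(7)})\), and \(\gamma\) acts trivially on \(K_*\).
So \(\delta(w)=0\) for all \(w\in\Omega_*\).
Therefore \(\delta\) is \(\Omega_*\)-linear, and it extends to a map
\[M_*X\otimes_{\Omega_*}TMF_*\longrightarrow E_*X/\mm.\]
It thus suffices to find \(y\in M_*Y\) with \(\delta(y)\neq0\) and \(\tau_*y=0\) in \(TMF_*Y\).

Choose a ring map \(BP\to E\).
Then \(\tau\) and \(\tau s\) also induce \(BP_*\)-linear maps \(\bar\tau,\delta:A\to K_*\).
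The first is a ring map, and it kills \(\cI\) because \(E_*\) is torsion free.
The second is a derivation along the first.
We claim that \(\delta(\cI)\neq0\).

We keep the names \(\Psi\) and \(\Theta\) for the images of these series under Quillen's map \(MU\to BP\).
The coefficients of \(\Theta\) lie in \(\cI\) by Proposition \ref{prop:threeterm}.
On the Thom spectrum of \(\theta\), the class \(\tau s\) is \(s(\theta)\) times the string Thom class.
So \(\delta\Psi=\bar\tau(\Psi)\,s(\theta)\).
Up to a unit, the homogeneous part of lowest order of this series is \((x_1^2-x_2^2)\,h(x_1,x_2)\), where
\begin{align*}
h(x_1,x_2)&=(x_1+x_2)^{16}+(x_1-x_2)^{16}-2x_1^{16}-2x_2^{16}\\
&\equiv x_1^4x_2^{12}+2x_1^6x_2^{10}+2x_1^{10}x_2^6+x_1^{12}x_2^4\pmod3.
\end{align*}
Hence, up to a unit, the part of order \(20\) of \(\delta\Theta\) is
\[b^2(c^2-d^2)h(c,d)+c^2(d^2-b^2)h(d,b)+d^2(b^2-c^2)h(b,c).\]
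The last two summands are divisible by \(b^4\), and the first is not.
So \(\delta\Theta\neq0\), which proves the claim.

The restriction of \(\delta\) to \(\cI\) is \(A\)-linear, because \(\bar\tau(\cI)=0\).
By Lemma \ref{lem:generated}, \(\delta\) is therefore nonzero on a component of some element of \(\Prim(\cI\otimes\cY)\).
By Proposition \ref{prop:cofree}(2), this element is the Hurewicz image of a class \(y\in M_*Y\), and then \(\delta(y)\neq0\).

Since the Hurewicz image of \(y\) lies in \(\cI\otimes\cY\), the class \(\tau_*y\) vanishes rationally.
The spectrum \(TMF\otimes Y\) is a retract of \(TMF\otimes M\otimes Y\), which is a sum of suspensions of \(TMF\otimes BP\) by Theorem \ref{thm:HR}.
So \(TMF_*Y\) is torsion free, and \(\tau_*y=0\).
This shows that the map in the theorem is not injective.

The Conner-Floyd map is natural and is an isomorphism on spheres.
Its source commutes with direct sums.
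If the source were a homology theory, the map would be an isomorphism on every spectrum, which we have just seen to be false.
\end{proof}

\appendix
\section{The linearized three-term identity}\label{sec:app}
It is classical that, over the complex numbers, the three-term identity characterizes the Weierstrass function up to normalization.
Here we prove the \(3\)-local form of this fact that was used in Theorem \ref{thm:ideal}.
Let \(A''\) be the quotient of \(A'\) by the ideal generated by the coefficients of \(\Theta\).

\begin{proposition}\label{prop:linear}
The \(\zz_{(3)}\)-algebra \(A''\) can be generated by one element in each degree \(2j>0\), together with two further elements in degrees \(8\) and \(12\).
\end{proposition}

We begin with some identities that hold over \(A'\).
Let \(\partial\) be the invariant derivation of \(F\), so that
\[\partial x=1+\sum_{j\geq1}\eta_jx^j,\qquad\eta_j\in MU_{2j}.\]
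Define \(\wp(x)\) by requiring that \(-x^2\wp(x)\) be the coefficient of \(y^2\) in \(\Psi(x,y)\).
Since \(\Psi(0,y)=-y^2\) and \(\Psi\) is antisymmetric,
\[\wp(x)=x^{-2}+\sum_{j\geq1}w_jx^{j-2},\qquad w_j\in A'_{2j},\quad w_2=0.\]
Put \(\Phi=\Psi/x^2y^2\).
This is a unit in the ring obtained from \(A'\pb{x,y}\) by inverting \(x\), \(y\), and \(x\pm_Fy\).
We write \(\partial\log\Phi\) for \(\partial\Phi/\Phi\).

\begin{lemma}\label{lem:identities}
In this ring we have
\begin{align}
(\partial_x^2-\partial_y^2)\log\Phi&=2\wp(x)-2\wp(y),\label{eq:sym}\\
(\partial_x+\partial_y)\partial_x\log\Phi&=2\wp(x)-2\wp(x+_Fy).\label{eq:add}
\end{align}
Over \(A''\) we have in addition \(\Phi(x,y)=\wp(y)-\wp(x)\).
\end{lemma}
\begin{proof}
The first two identities can be checked rationally.
Expanding in \(y\) gives
\[\frac{\sigma(x+_Fy)\sigma(x-_Fy)}{\sigma(x)^2}=1+y^2\,\partial^2\log\sigma(x)+O(y^3).\]
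By \eqref{eq:Psi}, the series \(\wp\) therefore differs from \(-\partial^2\log\sigma\) by a constant.
Both identities now follow by differentiating
\[\log\Phi=\log\sigma(x+_Fy)+\log\sigma(x-_Fy)-2\log\sigma(x)-2\log\sigma(y).\]
For the last claim, note that the coefficient of \(b^2\) in \(\Theta(b,x,y)\) is
\[\Psi(x,y)-x^2y^2\wp(y)+x^2y^2\wp(x).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
The ring \(A''\) is even, connected, and finitely generated over \(\zz_{(3)}\) in each degree.
By Nakayama's lemma, the number of generators needed in degree \(2j\) is the dimension of the \(\ff_3\)-vector space of graded ring maps
\[f:A''\longrightarrow\ff_3[\epsilon]/(\epsilon^2),\qquad|\epsilon|=2j.\]
The values \(f(w_j)\) and \(f(\eta_j)\) are linear functions on this space.
We will prove two statements.
\begin{enumerate}
\item If \(f(w_j)=0\) and \(j\notin\{2,4,6\}\), then \(f(\eta_j)=0\).
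\item If \(f(w_j)=f(\eta_j)=0\), then \(f\) vanishes in positive degrees.
\end{enumerate}
Since \(w_2=0\), they imply that the dimension is at most \(2\) for \(j=4,6\) and at most \(1\) for all other \(j\).
This is the claim.

So assume \(f(w_j)=0\), write \(f(\eta_j)=\lambda\epsilon\), and apply \(f\) to all series.
The elements \(x\), \(y\), and \(x\pm_Fy\) remain nonzerodivisors.
We have
\[\wp(x)=x^{-2},\qquad\Phi=y^{-2}-x^{-2},\qquad\partial x=1+\lambda\epsilon x^j.\]
After multiplication by \(\Phi^2\), the identity \eqref{eq:sym} reads
\[\big(\partial^2\wp(x)+\partial^2\wp(y)\big)\big(\wp(x)-\wp(y)\big)-(\partial\wp(x))^2+(\partial\wp(y))^2=2\big(\wp(x)-\wp(y)\big)^3.\]
Here
\[(\partial\wp(x))^2=4x^{-6}+8\lambda\epsilon x^{j-6},\qquad\partial^2\wp(x)=6x^{-4}+(12-2j)\lambda\epsilon x^{j-4}.\]
Comparing the coefficients of \(\epsilon\) gives
\[\lambda\Big((4-2j)\big(x^{j-6}-y^{j-6}\big)+(12-2j)\big(x^{-2}y^{j-4}-x^{j-4}y^{-2}\big)\Big)=0.\]
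For \(j\notin\{2,4,6\}\) the four monomials are distinct.
The integers \(4-2j\) and \(12-2j\) differ by \(8\), so they are not both divisible by \(3\).
Hence \(\lambda=0\), which proves (1).

Now assume \(\lambda=0\), so that \(\partial=d/dx\).
Since \(\Phi=(x+y)(x-y)/x^2y^2\), the left side of \eqref{eq:add} is \(2x^{-2}-2(x+y)^{-2}\).
Hence \((x+_Fy)^2=(x+y)^2\).
As \(x+_Fy\equiv x+y\) mod \(\epsilon\) and \(2\) is invertible, we get \(x+_Fy=x+y\).
The coefficients of \(F\) generate \(MU_*\), so \(f\) vanishes on \(MU_*\) in positive degrees.
Finally, \(\Psi=x^2-y^2\) now gives \(u(\theta)=1\).
By Lemma \ref{lem:generators}, \(f\) vanishes in all positive degrees.
This proves (2).
\end{proof}

\end{document}
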